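# Langlands duality for Seifert manifolds and mirror symmetry for character varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count homomorphisms from the fundamental group of a Seifert 3-manifold to a finite reductive group, with a weight given by the Steinberg character. We prove that the count is unchanged when the group is replaced by its Langlands dual. This holds for every simple group over an orientable base of any genus, and for every reductive group in genus zero. The same calculation proves topological mirror symmetry, at the level of stringy E-polynomials, for generic full-flag character varieties of every simple group. It also extends the Kojima–Tachikawa duality to all spherical space forms.

## 1. Introduction

Following a suggestion of Serre, Lusztig [L02] proved that $A_5$ has a unique regular homomorphism to $E_8$ up to conjugacy. Here *regular* means that the image lies in no proper Levi subgroup. He estimated the number of solutions of $x_2^2=x_3^3=x_5^5=x_2x_3x_5=1$ over $\mathbb F_q$ by a character sum indexed by semisimple elements of the dual group.

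The group $A_5$ is the orbifold group of the base of a Seifert manifold, the Poincaré sphere. We show that if one also sums over the holonomy of the fibre, then Lusztig's sum becomes exactly symmetric in the group and its dual. This has nothing to do with finiteness of the fundamental group.

### Previous results

*Finite groups.* Kojima and Tachikawa [KT] conjectured that a finite subgroup of $SU(2)$ has equally many classes of homomorphisms to $G$ and to $G^\vee$. They proved several cases, and the cyclic case is due to Djoković. Jin and Wang [JW] recently proved the conjecture, with refinements, using finite Fourier transforms.

*Three-manifolds.* Langlands duality is expected for general closed oriented 3-manifolds; see [J, BDIKP]. For infinite non-abelian fundamental groups I know of no earlier result valid for all simple groups.

*Surfaces.* Hausel and Thaddeus [HT] conjectured that dual Higgs moduli spaces have the same stringy E-polynomial, and Hausel [H] formulated the analogue for character varieties. For $SL_n$ and $PGL_n$, the Higgs statement is proved in [GWZ]. Parabolic character varieties of type A are treated in [AM], and abelian character varieties in [FGZ]. Ordinary, non-stringy, point counts of generic character varieties for general $G$ are computed in [KNWG].

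### Results

Let $M$ be a closed oriented Seifert manifold over an orientable surface of genus $g$. Its fundamental group is
$$\pi=\Big\langle h,\ u_1,v_1,\dots,u_g,v_g,\ c_1,\dots,c_n\ \Big|\ h\text{ central},\ c_i^{a_i}=h,\ \prod_j[u_j,v_j]\prod_i c_i^{b_i}=1\Big\rangle ,$$
where $a_i\ge1$ and $\gcd(a_i,b_i)=1$. Here $h$ is the general fibre, and the $c_i$ include the exceptional fibres.

Let $G$ be a connected reductive group over $\mathbb F_q$, with Frobenius map $F$ and Steinberg character $\mathrm{St}$. Recall that $\mathrm{St}(x)\neq0$ exactly when $x$ is semisimple. Put
$$Z(M,G)=\frac1{|G^F|}\sum_{\substack{\rho:\pi\to G^F\\ \rho(h)\text{ semisimple}}}\mathrm{St}(\rho(h))^{2-2g-n}\prod_{i=1}^n\mathrm{St}(\rho(c_i)).$$
We call $G$ *simple* if it is semisimple with irreducible root system. Every isogeny type is allowed.

**Theorem A.** *Let $G$ and $G^*$ be dual connected reductive groups over a finite field. If $g=0$, or if $G$ is simple, then $Z(M,G)=Z(M,G^*)$.*

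There is no restriction on $q$, and $G$ need not be split. For example, for the 3-torus and odd $q$, both $SL_2$ and $PGL_2$ give $q^2+9$.

In the next three theorems $G$ is a complex connected reductive group with dual $G^\vee$. We write $E(\,\cdot\,;u,v)$ for the Hodge–Deligne polynomial. For semisimple $x$, let $\nu(x)$ be the number of positive roots of $Z_G(x)^0$. When $\rho(h)$ is semisimple, put
$$e(\rho)=(2-2g-n)\,\nu(\rho(h))+\sum_i\nu(\rho(c_i)).$$
Let $R_e(G)\subset\mathrm{Hom}(\pi,G)$ be the constructible set of such $\rho$ with $e(\rho)=e$.

**Theorem B.** *If $g=0$, or if $G$ is simple, then*
$$\sum_e(uv)^eE(R_e(G))=\sum_e(uv)^eE(R_e(G^\vee)).$$

For $M=\Sigma\times S^1$, this sum runs over the semisimple inertia of the character stack of the closed surface $\Sigma$. Up to a common factor, each sector is shifted by half its virtual codimension. So Theorem B contains a stringy mirror symmetry for these singular stacks.

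For smooth orbifolds we get mirror symmetry with the usual stringy E-polynomial. Let $T\subset G$ be a maximal torus. Call $t=(t_1,\dots,t_n)\in T^n$, $n\geq1$, *generic* if:

- each $t_i$ has centralizer $T$;
- no product $\prod w_i(t_i)$, with the $w_i$ in the Weyl group, lies in the derived group of a proper Levi subgroup containing $T$.

Then
$$\mathcal X_G(t)=\Big[\big\{(u_j,v_j,x_i)\in G^{2g+n}:\ \textstyle\prod[u_j,v_j]\prod x_i=1,\ x_i\text{ conjugate to }t_i\big\}\big/G\Big]$$
is a smooth symplectic Deligne–Mumford stack. Its stringy E-polynomial is $E_{\rm st}=\sum_Y(uv)^{\operatorname{codim}Y/2}E(Y)$, where $Y$ runs over the coarse spaces of the components of the inertia stack. All components and all central sectors are included.

**Theorem C.** *Let $G$ be simple, and let $t$ and $t^\vee$ be generic $n$-tuples for $G$ and $G^\vee$. Then, in every genus,*
$$E_{\rm st}(\mathcal X_G(t))=E_{\rm st}(\mathcal X_{G^\vee}(t^\vee)).$$

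**Theorem D.** *Let $\pi\subset SO(4)$ be a finite group acting freely on $S^3$. Then $\pi$ has equally many conjugacy classes of homomorphisms to $G$ and to $G^\vee$. The same holds for regular homomorphisms.*

For $\pi\subset SU(2)$, the first assertion of Theorem D is the counting theorem of [JW], of which we get a new proof.

These are statements about point counts and E-polynomials. I do not claim the conjectured isomorphisms of Donaldson–Thomas cohomology in [BDIKP], nor the Higgs version of Theorem C.

The key is Proposition 1, an exact formula in which the fibre holonomy $z\in G$ and the Lusztig parameter $s\in G^*$ play the same role. In positive genus one must also control the characters of the disconnected groups $Z_G(z)$. This is done in §4, using a theorem from the proof of the McKay conjecture.

## 2. Tori and characters

In §§2–5, $G$ is defined over $\mathbb F_q$, of characteristic $p$, and $k=\overline{\mathbb F}_q$. For a connected group $K$ over $\mathbb F_q$, put $\varepsilon_K=(-1)^{\mathbb F_q\text{-rank of }K}$. For semisimple $x\in K^F$, with $K$ reductive,
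$$\mathrm{St}_K(x)=\varepsilon_K\,\varepsilon_{Z_K(x)^0}\,|Z_K(x)^{0F}|_p. \tag{1}$$

### Tori

Let $(X,\Phi,Y,\Phi^\vee)$ be the root datum and $W$ the Weyl group. The map $F$ acts on $Y$ as $q\varphi$, where $\varphi$ has finite order. Identify $k^\times$ with $(\mathbb Q/\mathbb Z)_{p'}$. Then the maximal tori of $G$ and $G^*$ are $T\subset Y_{\mathbb Q}/Y$ and $T^*\subset X_{\mathbb Q}/X$.

An element $\gamma\in W\varphi$ acts on $Y$, and contragrediently on $X$. Put
$$T_\gamma=\ker(q\gamma-1\mid T),\qquad T^*_\gamma=\ker(q\gamma^{-1}-1\mid T^*).$$
These are the rational points of dual maximal tori of type $\gamma$. We write $\varepsilon_\gamma$ for their common sign. If $x\in X_{\mathbb Q}$ and $y\in Y_{\mathbb Q}$ represent $s\in T^*_\gamma$ and $t\in T_\gamma$, the usual perfect pairing is
$$\langle s,t\rangle_\gamma=e^{2\pi i\,(x,(q\gamma-1)y)}=e^{2\pi i\,((q\gamma^{-1}-1)x,y)}. \tag{2}$$

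Let
$$\mathcal T=\{(\gamma,z,s):\gamma\in W\varphi,\ z\in T_\gamma,\ s\in T^*_\gamma\}.$$
For such a triple put
$$\Phi_z=\{\alpha:\alpha(z)=1\},\qquad \Phi_{z,s}=\{\alpha:\alpha(z)=1,\ \alpha^\vee(s)=1\}.$$
Let $W_z$ and $W_{z,s}$ be the Weyl groups of these root systems. They may be smaller than the corresponding stabilizers in $W$. Put $\Gamma=W_{z,s}\gamma$. Then $(\delta,z,s)\in\mathcal T$ for every $\delta\in\Gamma$.

Let $L$ be the connected reductive group with root datum $(X,\Phi_{z,s},Y,\Phi_{z,s}^\vee)$ and rational structure given by $\Gamma$. Let $\mathcal U(z,s,\Gamma)$ be the set of unipotent characters of its dual $L^*$.

For $\psi\in\mathcal U(z,s,\Gamma)$ and $\delta\in\Gamma$, put
$$m_\psi(\delta)=\varepsilon_L\varepsilon_\delta\,\langle\psi,R^{L^*}_\delta(1)\rangle,$$
where $R_\delta$ denotes Deligne–Lusztig induction. For a function $\kappa$ on $\Gamma$, put
$$I_\psi(\kappa)=\frac1{|\Gamma|}\sum_{\delta\in\Gamma}\frac{m_\psi(\delta)\,\kappa(\delta)}{|T_\delta|},\qquad d_\psi=I_\psi(1).$$
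The group $W$ acts on quadruples $(z,s,\Gamma,\psi)$ by transport of structure. Put
$$\Omega_\psi=\mathrm{Stab}_W(z,s,\Gamma,\psi)/W_{z,s}.$$

### Characters

For semisimple $z\in G^F$ we always write
$$H=Z_G(z),\qquad K=H^0,\qquad A=H^F/K^F.$$
The group $A$ is abelian. The semisimple classes of $G^F$ correspond to the $W$-orbits of pairs $(z,W_z\gamma)$ with $z\in T_\gamma$. The stabilizer of such a pair, modulo $W_z$, is $A$. The $F$-stable maximal tori of $K$ have types $\delta\in W_z\gamma$.

A *label* for $z$ is a triple $(s,\Gamma,\psi)$ as above with $\Gamma\subset W_z\gamma$. We use three known results.

**Fact 1 (Jordan decomposition).** *There is a bijection $O\mapsto\Lambda_O$ from the $K_{\rm ad}^F$-orbits on $\mathrm{Irr}(K^F)$ to the $W_z$-orbits of labels, with the following properties.*

(a) *For $\chi\in O$, $\delta\in W_z\gamma$ and $s\in T^*_\delta$,*
$$\varepsilon_K\varepsilon_\delta\langle\chi,R^K_\delta(s)\rangle=\sum_{\psi:\ (s,W_{z,s}\delta,\psi)\in\Lambda_O}m_\psi(\delta).$$

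(b) *If $(s,\Gamma,\psi)\in\Lambda_O$, then $|O|=|\mathrm{Stab}_{W_z}(s,\Gamma,\psi):W_{z,s}|$.*

(c) *The bijection commutes with $A$.*

Parts (a) and (b) are [L88, Prop. 5.1]; see also [GM, §2.6]. That bijection is obtained by restriction from a regular embedding of $K$, which can be chosen equivariantly for pinned automorphisms. Part (c) then follows from the equivariance of the Digne–Michel Jordan decomposition for groups with connected centre ([DM90, Thm 7.1], [CS13, Thm 3.1]).

**Fact 2.** (a) *There is a bijection between the unipotent characters of $L^*$ and those of $L$ that preserves the functions $m_\psi$.*

(b) *If $\Phi$ is irreducible, an element of $\mathrm{Stab}_W(z,s,\Gamma)$ fixes $\psi$ if and only if it fixes $m_\psi$.*

Part (a) is the Jordan decomposition for $L$ at $s=1$. For (b), note that $L$ has at most one simple factor of exceptional type. Unipotent characters of groups with factors of types $A,B,C,D$ only are determined by their multiplicities. Those of an exceptional simple group are fixed by all algebraic automorphisms commuting with $F$. See [DM90, §6] and [GM, §§4.4–4.5].

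**Fact 3 (condition $A(\infty)$).** *Let $S$ be simple and simply connected, let $S\subset\tilde S$ be the standard regular embedding, and let $\mathbf E$ be the group of field and graph automorphisms of $S^F$. Every $\tilde S^F$-orbit in $\mathrm{Irr}(S^F)$ contains a character $\chi$ that satisfies $(\tilde S^F\mathbf E)_\chi=\tilde S^F_\chi\mathbf E_\chi$ and extends to $S^F\rtimes\mathbf E_\chi$.*

This is due to Cabanes and Späth and was completed in [Sp, Thm A]; see [CS24, §1.5]. For the five groups $S^F$ that are not quasisimple it is elementary: there $\mathbf E$ is cyclic, of order prime to the number of outer diagonal automorphisms.

Facts 1(c), 2(b) and 3 are needed only when $g>0$.

## 3. An exact formula

Let $S_1,\dots,S_n$ be $G^F$-stable sets of pairs $(z,x)$, where $z\in G^F$ is semisimple and $x\in Z_G(z)^{0F}$ is semisimple. Define
$$Z_g(S_1,\dots,S_n)=\frac1{|G^F|}\sum_{z}|K^F|_p^{2-2g}\sum_{u,v,x}\ \prod_i\frac{\mathrm{St}_K(x_i)}{\mathrm{St}_K(1)}.$$
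Here $z$ runs over the semisimple elements of $G^F$. The inner sum is over $u_j,v_j\in H^F$ and $x_i$ such that $(z,x_i)\in S_i$ and $\prod[u_j,v_j]\prod x_i=1$.

Define $W$-invariant functions on $\mathcal T$ by
$$\kappa_i(\delta,z,s)=\sum_{x\in T_\delta,\ (z,x)\in S_i}\langle s,x\rangle_\delta .$$

**Proposition 1.** *Suppose that $g=0$, or that $G$ is simple and is simply connected, adjoint, or of type A. Then*
$$Z_g(S_1,\dots,S_n)=\frac1{|W|}\sum_{(\gamma,z,s)\in\mathcal T}\ \sum_{\psi\in\mathcal U(z,s,\Gamma)}|\Omega_\psi|^{2g}\,d_\psi^{\,2-2g-n}\prod_{i=1}^nI_\psi\big(\kappa_i(\,\cdot\,,z,s)\big). \tag{3}$$

For $g>0$ we need the following result, proved in §4.

**Proposition 2.** *Let $G$ be simple and simply connected, adjoint, or of type A. Let $O$ be a $K^F_{\rm ad}$-orbit in $\mathrm{Irr}(K^F)$, with stabilizer $A_O\subset A$. Then every $\chi\in O$ extends to the preimage of $A_O$ in $H^F$.*

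*Proof of Proposition 1.* Fix $z$. Put $f_i(x)=\mathrm{St}_K(x)/\mathrm{St}_K(1)$ if $(z,x)\in S_i$, and $f_i(x)=0$ otherwise. This is a class function on $H^F$ supported on $K^F$.

For an irreducible character $\eta$, write $\omega_\eta(f)=\sum_xf(x)\eta(x)/\eta(1)$. By Frobenius' formula, the class of $z$ contributes
$$\sum_{\eta\in\mathrm{Irr}(H^F)}\left(\frac{|H^F|}{|K^F|_p\,\eta(1)}\right)^{2g-2}\prod_i\omega_\eta(f_i) \tag{4}$$
to $Z_g$. If $\eta$ lies over $\chi\in\mathrm{Irr}(K^F)$, then $\omega_\eta(f_i)=\omega_\chi(f_i)$.

*Step 1: central characters.* Let $\chi\in O$ and $(s,\Gamma,\psi)\in\Lambda_O$. For semisimple $x\in K^F$, [DL, 7.6] gives
$$\mathrm{St}_K(x)\chi(x)=\sum_{T'\ni x}\ \sum_{\theta\in\mathrm{Irr}(T'^F)}\varepsilon_K\varepsilon_{T'}\langle\chi,R^K_{T'}(\theta)\rangle\,\theta(x),$$
where $T'$ runs over the $F$-stable maximal tori of $K$. Sum over $x$ and group the tori by type. This gives
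$$\sum_{x:(z,x)\in S_i}\mathrm{St}_K(x)\chi(x)=\frac{|K^F|}{|W_z|}\sum_{\delta\in W_z\gamma}\ \sum_{s'\in T^*_\delta}\varepsilon_K\varepsilon_\delta\langle\chi,R^K_\delta(s')\rangle\frac{\kappa_i(\delta,z,s')}{|T_\delta|}.$$
By Fact 1(a), the double sum equals $|\Lambda_O|\,|W_{z,s}|\,I_\psi(\kappa_i)$. By Fact 1(b),
$$|\Lambda_O|\,|W_{z,s}|\,|O|=|W_z|. \tag{5}$$
So the sum over $x$ equals $|K^F|\,I_\psi(\kappa_i)/|O|$. The same calculation applies with the single element $x=1$. We obtain
$$\chi(1)=\frac{|K^F|_{p'}\,d_\psi}{|O|},\qquad\omega_\chi(f_i)=\frac{I_\psi(\kappa_i)}{d_\psi}. \tag{6}$$
In particular $d_\psi>0$.

*Step 2: Clifford theory.* Put $m=|O|\,|A_O|$. Facts 1(b) and 1(c) give $m=|\Omega_\psi|$. We claim that
$$\sum_{\eta\text{ over }A\cdot O}\left(\frac{|H^F|}{|K^F|_p\,\eta(1)}\right)^{2g-2}=m^{2g-1}d_\psi^{\,2-2g}. \tag{7}$$
For $g=0$, this follows from (6) and the general identity
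$$\sum_{\eta\text{ over }A\cdot O}\eta(1)^2=|A|\cdot|A:A_O|\,|O|\,\chi(1)^2.$$
For $g>0$, use Proposition 2 and the commutativity of $A$. There are exactly $m$ characters $\eta$ over $A\cdot O$, each of degree $|A:A_O|\chi(1)$. By (6), the bracket in (7) equals $m/d_\psi$. This proves (7).

*Step 3: summation.* Let $B(s,\Gamma,\psi)$ denote the summand in (3). By (6) and (7), the expression (4) is the sum of $B/m$ over the $A$-orbits on the set of all $O$. By (5), this equals
$$\frac1{|A|}\sum_O\frac{B}{|O|}=\frac1{|A||W_z|}\sum_{\text{labels}}|W_{z,s}|\,B=\frac1{|A||W_z|}\sum_{\delta\in W_z\gamma}\ \sum_{s\in T^*_\delta}\ \sum_\psi B .$$
The $W$-orbit of $(z,W_z\gamma)$ has $|W|/(|A||W_z|)$ elements. Summing over the classes of $z$ gives (3). ∎

## 4. Disconnected centralizers

We prove Proposition 2. If $G$ is simply connected, then $H=K$ and there is nothing to prove.

A *pinning* of $K$ consists of a maximal torus, a Borel subgroup containing it, and a non-zero root vector for each simple root. Digne and Michel [DM25] have shown that $H^F\to A$ always splits. We need representatives that preserve a rational pinning.

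**Lemma 3.** *Let $G$ be simple, and adjoint or of type A.*

(a) *$Z(K)=Z(K)^0\cdot(Z(H)\cap K)$.*

(b) *There is an $F$-stable pinning of $K$ such that each element of $A$ has a representative in $H^F$ preserving it. If $A$ is not cyclic, the representatives can be chosen to form a subgroup.*

*Proof in type A.* Here $A$ is cyclic and $K$ is a Levi subgroup over $k$. Hence $Z(K)=Z(K)^0Z(G)$, which gives (a).

Fix an $F$-stable pinning of $K$, and let $P$ be its stabilizer in $H$. Then $P/Z(K)=H/K$. Let $P'$ and $K'$ be the preimages of $P$ and $K$ in $SL(V)$.

Write $V=\bigoplus V_b$ for the block decomposition defining $K'$. The pinning identifies the sum of the blocks of dimension $m$ with $M_m\otimes k^m$, where $P'$ acts through $M_m$. Let $d$ be the greatest common divisor of the block sizes, and define
$$\xi:P'\to\mu_d(k),\qquad \xi(x)=\prod_m\det(x\mid M_m)^{m/d}.$$
We have $\xi\circ F=\xi^{q}$ in the split case and $\xi\circ F=\xi^{-q}$ in the unitary case. The restriction of $\xi$ to $Z(K')$ is surjective, with kernel $Z(K')^0$.

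The image of $\ker\xi$ in $G$ is therefore an $F$-stable extension of $H/K$ by the connected group $Z(K)^0$. By Lang's theorem, its rational points surject onto $A$. This proves (b).

*Proof for adjoint groups not of type A.* Now $|A|$ divides 3 or 4, and is prime to $p$. In particular
$$q\equiv\pm1\pmod{|A|}. \tag{8}$$
Take an $F$-stable maximal torus in an $F$-stable Borel subgroup of $K$, with simple roots $\Delta$. Identify this torus with $T$, so that $F$ acts as $q\gamma$. Then $A$ is the group of $a\in W$ that fix $z$, preserve $\Delta$ and commute with $\gamma$.

Let $y\in Y_{\mathbb Q}$ represent $z$. Let $C$ be the alcove whose closure contains $y$ and on which $\alpha>\alpha(y)$ for all $\alpha\in\Delta$. Let $\tilde\alpha$, for $\alpha\in\Pi$, be its affine simple roots, indexed by their gradients. With $n_\alpha$ the usual marks,
$$\sum_{\alpha\in\Pi} n_\alpha\tilde\alpha=1,\qquad \Delta=\{\alpha\in\Pi:\tilde\alpha(y)=0\}.$$

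Put $d=\gcd(n_\alpha:\alpha\in\Pi\setminus\Delta)$. The torsion subgroup of $X/\mathbb Z\Delta$ is cyclic of order $d$, generated by $\beta=\sum_{\alpha\notin\Delta}(n_\alpha/d)\alpha$. Since $\beta(y)\equiv1/d\pmod{\mathbb Z}$, the element $z$ generates $Z(K)/Z(K)^0$. This proves (a).

For (b), consider the cocycle $\tau_a=y-ay\in Y$. The affine maps $v\mapsto av+\tau_a$ form a group $\tilde A$ that fixes $y$ and preserves $C$. Thus $A$ permutes $\Pi$.

Let $\Pi'$ be the set of gradients of the affine simple roots of any alcove, and suppose $\Pi'$ is $A$-stable. Call a homomorphism $\sigma:A\to N_G(T)$ lifting $A\subset W$ *adapted to $\Pi'$* if it permutes some family of non-zero root vectors $(e_\alpha)_{\alpha\in\Pi'}$.

(i) *Lifts adapted to $\Pi'$ exist and form one $T$-conjugacy class.*

Since $G$ is adjoint, $T$ is identified with $\{(\lambda_\alpha)\in(k^\times)^{\Pi'}:\prod\lambda_\alpha^{n_\alpha}=1\}$. Let $\dot a$ lift $a$, and write $\dot ae_\alpha=\lambda_\alpha e_{a\alpha}$. The number $\prod\lambda_\alpha^{n_\alpha}$ does not depend on $\dot a$ or on the $e_\alpha$. Computing it with a Chevalley basis and a Tits lift shows that it is a sign independent of the ground field.

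Over $\mathbb C$, some invariant polynomial restricts to $\prod x_\alpha^{n_\alpha}$ on the cyclic elements $\sum x_\alpha e_\alpha$ (Kostant [K]). So the sign is $1$.

Hence each $a$ has a unique lift permuting the $e_\alpha$. By uniqueness, these lifts form a homomorphism. Any two families $(e_\alpha)$ differ by an element of $T$ and a common scalar, which proves (i).

(ii) *$\Pi'$ and $-\Pi'$ have the same adapted lifts.* This holds because $e_\alpha$ canonically determines a root vector $e_{-\alpha}$.

(iii) *If $\Pi'$ comes from an $\tilde A$-stable alcove $C'$, then $\Pi'$ and $\Pi$ have the same adapted lifts.*

Write $C'=wC$ with $w$ in the affine Weyl group. By simple transitivity, $w$ commutes with $\tilde A$. Hence $w$ is a product of longest elements $w_J$, where each $J\subsetneq\Pi$ is an $A$-orbit [St, 1.32].

Let $\sigma$ permute $(e_\alpha)_{\alpha\in\Pi}$. It acts by pinned automorphisms on the subsystem subgroup with base $J$, so it commutes with the Tits lift of the linear part of $w_J$. Thus the linear part of $w$ has a lift $\dot w$ commuting with $\sigma(A)$. Then $\sigma$ permutes the vectors $\dot we_\alpha$, and (iii) follows from (i).

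(iv) *The set of lifts adapted to $\Pi$ is $F$-stable.*

The map $F$ carries lifts adapted to $\Pi$ to lifts adapted to $\gamma\Pi$. The alcove $\gamma C$ is stable under the affine action of $A$ with cocycle $\gamma\tau$.

Since $q\gamma y-y\in Y$, the cocycles $q\gamma\tau$ and $\tau$ are cohomologous. The group $H^1(A,Y)$ is killed by $|A|$. By (8), one of $\pm\gamma\tau$ is therefore cohomologous to $\tau$. So a $Y$-translate of one of $\pm\gamma C$ is $\tilde A$-stable. Now (iv) follows from (ii) and (iii).

By (i), (iv) and Lang's theorem, some lift $\sigma$ adapted to $\Pi$ is $F$-fixed. Then $\sigma(A)\subset H^F$. The $\sigma$-stable families $(e_\alpha)_{\alpha\in\Delta}$ form a non-empty $F$-stable torsor under the torus $((k^\times)^\Delta)^A$. By Lang's theorem again, one of them is $F$-stable. ∎

**Lemma 4.** *Let $K$ be any connected reductive group over $\mathbb F_q$. Let a finite group $E$ act on $K$ by automorphisms that commute with $F$ and preserve an $F$-stable pinning. Then every $E$-stable $K^F_{\rm ad}$-orbit $O\subset\mathrm{Irr}(K^F)$ contains a character that extends to $K^F\rtimes E$.*

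*Proof.* First let $K$ be semisimple and simply connected. Then $K^F=\prod N_j$, with one factor for each $F$-orbit of simple factors, and $O=\prod O_j$. The stabilizer $E_j$ of $N_j$ acts on it by field and graph automorphisms and preserves $O_j$.

Choose $\chi_j\in O_j$ as in Fact 3. The stabilizer identity there shows that $E_j$ fixes $\chi_j$. So $\chi_j$ extends to $N_j\rtimes E_j$. Do this for one $j$ in each $E$-orbit, apply tensor induction from $E_j$ to $E$, and take the product over the orbits. This gives the required extension.

In general, let $N$ be the image of $K_{\rm sc}^F$ in $K^F$, and let $K\subset\tilde K$ be a regular embedding. Then $\tilde K^F$ induces the action of $K^F_{\rm ad}$, and $\tilde K^F/N$ is abelian. Restriction from $\tilde K^F$ to $N$ is multiplicity-free. To see this, apply [L88, Prop. 10] to a central extension of $\tilde K$ by a torus that has derived group $K_{\rm sc}$.

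The characters of $N$ lying under $O$ form an $E$-stable $K^F_{\rm ad}$-orbit. By the first case, one of them, $\chi_0$, extends to $N\rtimes E$. Let $J$ and $\tilde J$ be its stabilizers in $K^F$ and $\tilde K^F$.

Choose $\chi\in O$ over $\chi_0$, and let $\chi_1\in\mathrm{Irr}(J)$ be its Clifford correspondent. By multiplicity-freeness, every irreducible character of $\tilde J$ over $\chi_0$ is an extension of $\chi_0$. So $\chi_1$ extends $\chi_0$ and is $\tilde J$-invariant.

Let $e\in E$, and write $\chi^e=\chi^x$ with $x\in\tilde K^F$. Both $\chi_0$ and $\chi_0^x$ lie under this character. After multiplying $x$ by an element of $K^F$, we may therefore assume $x\in\tilde J$. The Clifford correspondence gives $\chi_1^e=\chi_1^x=\chi_1$.

The extension of $\chi_0$ makes $E$ act on the representation space of $\chi_1$, compatibly with $N$. Since $\chi_1$ is $E$-invariant and irreducible on $N$, Schur's lemma shows that this action is compatible with $J$. So $\chi_1$ extends to $J\rtimes E$. Inducing to $K^F\rtimes E$ gives an extension of $\chi$. ∎

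*Proof of Proposition 2.* By Lemma 3(b), $A_O$ acts on $K$ by pinned automorphisms commuting with $F$. Take $\chi\in O$ as in Lemma 4.

If $A$ is not cyclic, the preimage of $A_O$ is $K^F\rtimes A_O$, so $\chi$ extends to it. If $A$ is cyclic, $\chi$ extends because it is invariant.

By Lemma 3(a) and Lang's theorem, every element of $K^F_{\rm ad}$ has a lift $t\in K$ with $t^{-1}F(t)\in Z(H)$. Conjugation by $t$ preserves $H^F$ and acts trivially on $A$. Hence every member of $O$ extends. ∎

## 5. Proof of Theorem A

A simple group that is not simply connected, adjoint or of type A is a special orthogonal or half-spin group of type D. Such a group is isomorphic to its dual over $\mathbb F_q$, and the theorem is then trivial. So we may assume that Proposition 1 applies to both $G$ and $G^*$.

Take
$$S_i=\{(c^{a_i},c^{b_i}):c\in G^F\text{ semisimple}\}.$$
Since $\gcd(a_i,b_i)=1$, the element $c$ is a monomial in $z=c^{a_i}$ and $x=c^{b_i}$. It lies in $K$, and $Z_G(c)^0=Z_K(x)^0$. By (1),
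$$\frac{\mathrm{St}_G(c)}{\mathrm{St}_G(z)}=\frac{\mathrm{St}_K(x)}{\mathrm{St}_K(1)},\qquad \mathrm{St}_G(z)^2=|K^F|_p^2 .$$
Therefore $Z(M,G)=Z_g(S_1,\dots,S_n)$. Dropping the index $i$, we have
$$\kappa(\delta,z,s)=\sum_{c\in T_\delta,\ c^a=z}\langle s,c\rangle_\delta^{\,b}.$$

This sum vanishes unless $z=c_0^a$ for some $c_0\in T_\delta$ and $s^b$ is trivial on the $a$-torsion subgroup $T_\delta[a]$. Since $\gcd(a,b)=1$, the second condition says that $s=s_0^a$ for some $s_0\in T^*_\delta$. When both conditions hold,
$$\kappa(\delta,z,s)=|T_\delta[a]|\ \langle s_0,c_0\rangle_\delta^{\,ab}. \tag{9}$$

Now match the triple $(\gamma,z,s)$ for $G$ with the triple $(\gamma^{-1},s,z)$ for $G^*$.

- By (2), (9) and the equality $|T_\delta[a]|=|T^*_\delta[a]|$, the functions $\kappa_i$ correspond.
- The group $W_{z,s}$ is unchanged, and $L$ is exchanged with $L^*$.
- By Fact 2(a), the functions $m_\psi$ correspond. Hence so do $d_\psi$ and $I_\psi(\kappa_i)$.
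- If $G$ is simple, Fact 2(b) shows that the groups $\Omega_\psi$ correspond. If $g=0$, they do not enter.

So the right sides of (3) for $G$ and $G^*$ agree term by term. ∎

## 6. Consequences over the complex numbers

We use Katz's theorem [HRV, Appendix, Thm 6.1.2]. Let $R\subset\mathbb C$ be a finitely generated ring. If two classes in the Grothendieck ring of $R$-schemes have the same number of points for every homomorphism from $R$ to a finite field, then they have the same E-polynomial.

First we remove the signs from the weight.

**Lemma 5.** *Suppose that $p$ is large in terms of $\Phi$, and that $q\equiv1\pmod{4a_1\cdots a_n}$. Then every $\rho$ with $\rho(h)$ semisimple has weight $q^{e(\rho)}$ in $Z(M,G)$.*

*Proof.* Put $z=\rho(h)$, and write $c_i$ for $\rho(c_i)$. The $c_i$ are semisimple, since $p\nmid a_i$. By (1), we must show that $\prod_i\varepsilon_K\varepsilon_{Z_K(c_i)^0}=1$.

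The Killing form on $\mathfrak k=\mathrm{Lie}(K_{\rm ad})$ is non-degenerate. The spinor norm on $\mathfrak k^F$ gives a homomorphism
$$\mathrm{sp}:H^F\to\mathbb F_q^\times/(\mathbb F_q^\times)^2=\{\pm1\}.$$
Since $-1$ is a square, an even-dimensional quadratic space has discriminant $1$ exactly when it is split.

Let $T'\subset K$ be an $F$-stable maximal torus containing $c_i$. In the sum of the root spaces of $T'$, the positive root spaces span a maximal isotropic subspace. It meets its image under $F$ in codimension $\ell=\#\{\alpha>0:F\alpha<0\}$. So the sum of the root spaces has discriminant $(-1)^\ell=\varepsilon_K\varepsilon_{T'}$.

The same argument applies to the roots of $Z_K(c_i)^0$. Hence $(\mathfrak k^{c_i})^\perp$ has discriminant $\varepsilon_K\varepsilon_{Z_K(c_i)^0}$.

The eigenvalues of $c_i$ on $\mathfrak k$ are $a_i$-th roots of unity, hence squares in $\mathbb F_q$. A pair of eigenspaces for $\lambda^{\pm1}$, with $\lambda\ne\pm1$, is split and contributes $1$ to the spinor norm. The $(-1)$-eigenspace contributes its discriminant. Thus
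$$\mathrm{sp}(c_i)=\varepsilon_K\varepsilon_{Z_K(c_i)^0}.$$

If $a_i$ is odd, then $\mathrm{sp}(c_i)=1$, because $c_i^{a_i}$ acts trivially on $\mathfrak k$. If $a_i$ is even, then $b_i$ is odd. So $\prod\mathrm{sp}(c_i)=\mathrm{sp}(\prod c_i^{b_i})$. This equals $1$, since $\prod c_i^{b_i}$ is a product of commutators in $H^F$. ∎

### Proof of Theorem B

Use the split models of $G$ and $G^\vee$. The sets $R_e$ spread out to constructible sets over $R=\mathbb Z[1/N,e^{2\pi i/N}]$. For sufficiently divisible $N$, Lemma 5 applies to every $R\to\mathbb F_q$.

Since $|G(\mathbb F_q)|=|G^\vee(\mathbb F_q)|$, Theorem A shows that $\sum_eq^e|R_e(\mathbb F_q)|$ is the same for the two groups. Multiply by a power of $q$ to clear negative exponents, and apply Katz's theorem. ∎

### Proof of Theorem C

Let $N$ be sufficiently divisible. Choose a finitely generated ring $R$ containing $1/N$ and the $N$-th roots of unity. Enlarge it so that the $t_i$ and $t_i^\vee$ are $N$-th powers in their tori over $R$, and remain generic in every residue field. Fix $R\to\mathbb F_q$.

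*Reduction to Proposition 1.* A point of the inertia stack is a tuple $(u_j,v_j,x_i)$ together with an element $z$ that centralizes it. Then $z$ lies in each maximal torus $Z_G(x_i)$. So $z$ is semisimple and $x_i\in K$.

Let $r$ be the rank of $G$. The sector through this point has dimension $(2g-2)\dim K+n(\dim K-r)$. Half its codimension is therefore $(2g-2+n)(\nu(1)-\nu(z))$.

Put $S_i=\{(z,x):x\text{ conjugate to }t_i,\ z\in Z_G(x)^F\}$. For such a pair the torus $Z_G(x)$ is split, so $\mathrm{St}_K(x)=1$. By Lang's theorem, the coarse space of a sector has as many rational points as its preimage in the space of tuples, divided by $|G^F|$. The stringy point count is therefore
$$q^{(2g-2+n)\nu(1)}\,Z_g(S_1,\dots,S_n).$$

*Evaluation.* We have $\kappa_i(\delta,z,s)=0$ for $\delta\ne1$, and $\kappa_i(1,z,s)=\sum_{w\in W}\langle s,wt_i\rangle_1$. So (3) becomes
$$Z_g=\sum_{z\in T_1,\ s\in T_1^*}V\big(\Phi_{z,s},\mathrm{Stab}_W(z,s)\big)\sum_{w\in W^n}\Big\langle s,\prod_iw_it_i\Big\rangle_1 .$$

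Here $V$ is a function on the finite poset of pairs $P=(\Psi,W')$, where $\Psi\subset\Phi$ is a root subsystem and $W(\Psi)\subset W'\subset\mathrm{Stab}_W(\Psi)$. The order is inclusion in both entries. Explicitly,
$$V(\Psi,W')=\frac{|W(\Psi)|}{|W|}\sum_\psi|\mathrm{Stab}_{W'}(m_\psi):W(\Psi)|^{2g}\ d_\psi^{\,2-2g-n}\left(\frac{m_\psi(1)}{|W(\Psi)|(q-1)^r}\right)^{n},$$
where $\psi$ runs over the unipotent characters of the split group with root datum $(Y,\Psi^\vee,X,\Psi)$. By Fact 2, $V$ is the same for $G$ and $G^\vee$.

We now use Möbius inversion, as in [HRV, KNWG]. Write $V(P)=\sum_{P'\le P}U(P')$. Let $T_P\subset T$ be the subgroup fixed by $W'$ and killed by $\Psi$. Let $T^*_P\subset T^*$ be the subgroup fixed by $W'$ and killed by $\Psi^\vee$. Then
$$Z_g=\sum_PU(P)\,|T_P\cap T_1|\sum_{w\in W^n}\ \sum_{s\in T^*_P\cap T^*_1}\Big\langle s,\prod_iw_it_i\Big\rangle_1 .$$

Suppose that $X^{W'}\neq0$. The fixed space of any subgroup of $W$ is the fixed space of a parabolic subgroup. So $X^{W'}$ is the character group of a proper Levi subgroup. By genericity, some element of $X^{W'}$ is non-trivial on $\prod w_it_i$. Since $X^{W'}$ is also the cocharacter group of $(T^*_P)^0$, the sum over $s$ is the sum of a non-trivial character, and it vanishes.

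Suppose that $X^{W'}=0$. Then $T_P$ and $T^*_P$ are finite and killed by $N$, so all their points are rational. Since the $t_i$ are $N$-th powers, every term in the sum over $s$ equals $1$. Therefore
$$Z_g=|W|^n\sum_{P:\ X^{W'}=0}U(P)\,|T_P|\,|T^*_P| .$$
This is symmetric in $G$ and $G^\vee$. Katz's theorem completes the proof. ∎

### Proof of Theorem D

The manifold $M=S^3/\pi$ has a Seifert fibration over $S^2$, so Theorem A applies with $g=0$.

We prove a stronger statement. Let $\varphi$ be a pinned automorphism of $G$ of finite order. Let $N(G,\varphi)$ be the number of $\varphi$-stable conjugacy classes of homomorphisms $\pi\to G$. Define $N_{\rm reg}(G,\varphi)$ in the same way for regular homomorphisms. We show that both numbers are invariant under duality.

Let $\rho:\pi\to G$, put $z=\rho(h)$, and write $\mathfrak g=\mathrm{Lie}(G)$. The space $\mathfrak g^z$ is a self-dual local system on the base orbifold. Its $H^1$ vanishes, because the orbifold group is finite. Its $H^0$ and $H^2$ both have dimension $\dim Z_G(\rho)$. Computing the Euler characteristic gives the following analogue of Serre's formula [L02, 1.3]:
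$$2\dim Z_G(\rho)=(2-n)\dim\mathfrak g^z+\sum_i\dim\mathfrak g^{\rho(c_i)}.$$
Thus $\dim Z_G(\rho)=r+e(\rho)$, where $r$ is the rank of $G$.

There are finitely many classes. By spreading out, choose a finite field $\mathbb F_{q_0}$ of large characteristic, satisfying the hypothesis of Lemma 5, with the following property. For both $G$ and $G^\vee$, the geometric classes have rational representatives and correspond to the complex classes, compatibly with $\varphi$ and with dimensions.

Let $F_0$ be the split Frobenius map composed with $\varphi$. Take $F=F_0^j$ and $q=q_0^j$, where $j\equiv1$ modulo the order of $\varphi$. By Lemma 5,
$$q^rZ(M,G)=\sum_{\mathcal O=\varphi\mathcal O}q^{\dim G-\dim\mathcal O}\frac{|\mathcal O^F|}{|G^F|},$$
where $\mathcal O$ runs over the geometric classes. Each $\mathcal O$ is irreducible, so by Lang–Weil each term tends to $1$ as $j\to\infty$. Theorem A now shows that $N(G,\varphi)$ is invariant under duality.

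By the reduction in [L02, 1.6], classes of homomorphisms correspond to $W$-orbits of pairs consisting of a Levi subgroup $L\supset T$ and a class of regular homomorphisms to $L$. (Take for $L$ the centralizer of a maximal torus of $Z_G(\rho)$.) Counting the $\varphi$-stable orbits by Burnside's lemma gives
$$N(G,\varphi)=\frac1{|W|}\sum_{\gamma\in W\varphi}\ \sum_{L:\ \gamma L=L}N_{\rm reg}(L,\gamma).$$
Here $\gamma$ acts on $L$ through the pinned automorphism in its outer class.

The terms with $L=G$ sum to $N_{\rm reg}(G,\varphi)$. The other terms are invariant under duality, by induction on the semisimple rank. Hence so is $N_{\rm reg}(G,\varphi)$. Taking $\varphi=1$ proves the theorem. ∎
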